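# Exact and Improved Moderate Deviations Asymptotics for Streaming Compression of Correlated Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study blockwise streaming Slepian–Wolf coding with a decoding delay of $T\ge2$ blocks in the moderate deviations regime. Zhou, Tan and Motani gave a lower bound on the moderate deviations constant in terms of the source varentropies, and left the converse open. We improve their bound by replacing each varentropy with a residual variance, from which the fluctuations visible to the encoders have been removed. The improvement is strict for generic sources, and it gives a gain of at least $T$ over block coding in every direction of approach.

We also prove a matching converse. It determines the constant for every source on the two unbounded edges of the Slepian–Wolf region, for a range of directions at each corner, and for coding with decoder side information. Where the sum-rate constraint dominates, we show for full-support sources that the new bound is optimal in a class of codes containing all linear codes and our own. A family of sources shows that codes outside this class can do better by an arbitrarily large factor. The unrestricted constant in the sum-rate case remains open.

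## I. Introduction

Cameras or sensors that monitor one scene produce correlated data, block after block. Each device compresses its own data for a fixed-rate link, and the receiver must reproduce every pair of blocks by a deadline. Zhou, Tan and Motani [1] modelled this as a streaming version of Slepian–Wolf (SW) coding [2]. Blocks have length $n$, and each pair is decoded after $T$ transmission slots.

In the moderate deviations regime, the rates lie at a distance of order $\xi_n$ from the boundary of the SW region, and the error probability behaves as $\exp(-\nu n\xi_n^2)$. The main theorem of [1] shows that streaming multiplies the constant $\nu$ by at least $T$, except possibly for certain directions of approach to a corner. No finite upper bound was obtained there. We ask what the true constant is.

### A. Related Work

The closest work is [1], and we know of no later improvement of its bound. Its scheme builds on the sequential binning of Draper, Chang and Sahai [3] and the streaming channel codes of Lee, Tan and Khisti [4]. The earlier preprint [5] has converse results, but for encoders that know the whole source in advance. Our Lemma 5 is a form of the maximum likelihood analysis in [3].

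Chang and Sahai [6] studied large deviations for symbolwise streaming with a single encoder. When the encoder knows the side information, or there is none, they obtained the optimal exponent with a variable-length code and a first-in, first-out (FIFO) buffer. Such buffers go back to Jelinek [7]. For side information at the decoder only, they proved an upper bound and showed it to be tight for symmetric sources at low rates. Variable-length sequential binning of a single source was studied by Zhang, Vellambi and Nguyen, as discussed in [1].

Our converse follows the feedforward method of Pinsker [8], Sahai [9] and Chang and Sahai [6]. The bound in [6] already allows an auxiliary law with the true marginal at the encoder, which is the decisive choice here. Lee, Tan and Khisti [10] used the method in the moderate deviations regime, for output-symmetric channels and $\xi_n=n^{-t}$ with $t<1/3$.

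Letting the binning rate depend on the source type is a known idea in block coding [11]–[14]. In particular, our quantity $U_1$ governs the redundancy of variable-rate block codes with decoder side information; see He *et al.* [11] and Xu [12]. Those codes need only meet an average rate constraint, whereas ours have a fixed rate and hard deadlines.

### B. Main Contributions

1. We give a code that improves the main theorem of [1] (Theorem 1, lower bound). It obtains the benefit of variable-rate binning on fixed-rate links without giving up any of the $T$ slots. It also removes the loss at the corners caused by interleaved errors in the two streams.
2. We prove a converse for arbitrary codes, which matches whenever a conditional-entropy constraint dominates (Theorem 1, upper bound, and Corollary 4).
3. For sources of full support, and somewhat more generally, we determine the constant at every boundary point for *small-state* codes (Theorem 2).
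4. We show that this restriction on the codes cannot be dropped (Theorem 3). Two encoders can jointly react to past fluctuations that neither can observe.

### C. Organization of the Paper

Section II formulates the problem and states the main theorem. Section III gives examples. Section IV treats the sum-rate constraint and decoder side information. Sections V–VII contain the proofs, and Section VIII concludes. Two auxiliary facts are proved in the Appendix.

## II. Streaming Slepian–Wolf Coding

### A. Notation

Logarithms are natural. The source is memoryless with law $P=P_{XY}$ on a finite set $\mathcal X\times\mathcal Y$. Its $k$-th pair of length-$n$ blocks is $(\mathbf X_k,\mathbf Y_k)$. We write $\mathbf X_a^b=(\mathbf X_a,\dots,\mathbf X_b)$, $\mathbf X^b=\mathbf X_1^b$, $[a:b]=\{a,\dots,b\}$ and $T_k=k+T-1$.

The letter $c$ denotes a positive constant, independent of $n$ and $k$, that may change from line to line. All asymptotic estimates are uniform in $k$.

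### B. System Model and Problem Formulation

We use the model of [1].

**Definition 1.** In an $(n,N_1,N_2,T,\epsilon_n)$-code, all terminals share a random variable $C$ that is independent of the source. In slot $k$, encoder 1 sends $M_{1,k}\in[1:N_1]$, a function of $(\mathbf X^k,C)$. Encoder 2 sends $M_{2,k}\in[1:N_2]$, a function of $(\mathbf Y^k,C)$. The decoder computes $(\hat{\mathbf X}_k,\hat{\mathbf Y}_k)$ from $(M_1^{T_k},M_2^{T_k},C)$, and
$$\sup_{k\ge1}\Pr\{(\hat{\mathbf X}_k,\hat{\mathbf Y}_k)\ne(\mathbf X_k,\mathbf Y_k)\}\le\epsilon_n .$$

Fix a positive sequence $\xi=\xi_n\to0$ with $n\xi^2/\log n\to\infty$. Fix also a boundary point $(R_1,R_2)$ of the SW region and a direction $(\theta_1,\theta_2)\in\mathbb R^2$.

**Definition 2.** The moderate deviations constant $\nu^*$ is the supremum of
$$\liminf_{n\to\infty}\frac{-\log\epsilon_n}{n\xi^2}$$
over sequences of codes with $\log N_i\le nR_i+(\theta_i+o(1))n\xi$ for $i=1,2$.

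### C. Preliminaries

On the support of $P$, let
$$\imath_1=-\log P_{X|Y},\qquad \imath_2=-\log P_{Y|X},\qquad \imath_3=-\log P_{XY}.$$
Denote their means by $H_s$ and their variances, the *varentropies*, by $V_s$. Put $R_3=R_1+R_2$, $\theta_3=\theta_1+\theta_2$ and $N_3=N_1N_2$. The SW region is $\{R_s\ge H_s,\ s=1,2,3\}$.

The *margin* of constraint $s$ is
$$\mu_s=\begin{cases}\theta_s,&R_s=H_s,\\ +\infty,&R_s>H_s.\end{cases}$$
We assume throughout that $R_1,R_2>0$ and that every $\mu_s>0$. The latter says that the boundary is approached from inside. For dependent $X$ and $Y$ there are three cases, up to exchanging the sources:

- Case (i): $R_1=H(X|Y)$ and $R_2>H(Y)$.
- Case (ii): $R_1=H(X|Y)$ and $R_2=H(Y)$.
- Case (iii): $R_3=H(X,Y)$, $R_1>H(X|Y)$ and $R_2>H(Y|X)$.

Consider the subspaces $\mathcal A_1=\{f(x)\}$, $\mathcal A_2=\{g(y)\}$ and $\mathcal A_3=\{f(x)+g(y)\}$ of $L^2(P)$. Let $r_s$ be $\imath_s$ minus its orthogonal projection onto $\mathcal A_s$. The *residual variances* are $U_s=\mathbb E[r_s^2]$. Thus
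$$U_1=\mathbb E\big[\operatorname{Var}(\imath_1(X,Y)\mid X)\big],\qquad U_3=\min_{f,g}\operatorname{Var}\big(\imath_3(X,Y)-f(X)-g(Y)\big).$$
The three functions $\imath_s$ differ by elements of $\mathcal A_3$, so each has residual $r_3$ with respect to $\mathcal A_3$. Consequently
$$U_3\le\min\{U_1,U_2\},\qquad U_s\le V_s. \tag{1}$$

### D. Previously Known Bounds

The constant for block coding, which is the case $T=1$, is $\min_s\mu_s^2/(2V_s)$ [1, Theorem 1]. The main theorem [1, Theorem 2] gives the following lower bounds on $\nu^*$ in Cases (i), (ii) and (iii), respectively:
$$\frac{T\theta_1^2}{2V_1},\qquad T\min_{\gamma\in[0,1]}\frac{(\theta_1+(1-\gamma)\theta_2)^2}{2(\gamma V_1+(1-\gamma)V_3)},\qquad \frac{T\theta_3^2}{2V_3}. \tag{2}$$

### E. Moderate Deviations Asymptotics for Streaming Slepian–Wolf Coding

Put
$$\nu_s=\frac{T\mu_s^2}{2U_s},$$
with $\nu_s=\infty$ if $\mu_s=\infty$ or $U_s=0$.

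**Theorem 1.** For every source and every $T\ge2$,
$$\min\{\nu_1,\nu_2,\nu_3\}\le\nu^*\le\min\{\nu_1,\nu_2\}. \tag{3}$$
In particular:

1. In Case (i),
$$\nu^*=\frac{T\theta_1^2}{2U_1}.$$
2. In Case (ii),
$$T\min\left\{\frac{\theta_1^2}{2U_1},\frac{(\theta_1+\theta_2)^2}{2U_3}\right\}\le\nu^*\le\frac{T\theta_1^2}{2U_1}.$$
The two bounds agree whenever $(\theta_1+\theta_2)^2U_1\ge\theta_1^2U_3$. This includes all $\theta_2\ge0$, and all directions if $U_3=0$.
3. In Case (iii),
$$\nu^*\ge\frac{T(\theta_1+\theta_2)^2}{2U_3}.$$

The proof is in Sections V and VI. We make four remarks.

1. By (1), the lower bound in (3) is at least $T$ times the block coding constant, in every direction. It is never smaller than (2), as one sees by taking $\gamma\in\{0,1\}$. In [1, Proposition 3], the factor $T$ was not attained for an interval of directions whenever $V_1\ne V_3$.
2. We have $U_1=V_1$ only if $\mathbb E[\imath_1\mid X]$ is constant. We have $U_3=V_3$ only if both $\mathbb E[\imath_3\mid X]$ and $\mathbb E[\imath_3\mid Y]$ are constant. Outside these special sources, the improvement over (2) is strict.
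3. The improvement can be infinite. If the support of $P$ is a forest when viewed as a bipartite graph, then every function on it belongs to $\mathcal A_3$. Hence $U_3=0$, and $\nu^*=\infty$ in Case (iii).
4. The proof of the lower bound uses only $\xi\to0$ and $n\xi^2\to\infty$. It needs neither the extra logarithm nor the truncated memory used in [1].

## III. Numerical Examples

We revisit the three sources considered in [1].

### A. Doubly Symmetric Binary Source

For crossover probability $p\in(0,\frac12)$, all the $U_s$ and $V_s$ equal $p(1-p)\log^2\frac{1-p}{p}$. Theorem 1 shows that the bound of [1] is exact in Case (i), and in Case (ii) when $\theta_2\ge0$.

### B. Source Generated by a Z-Channel

Let $X$ be a fair bit, with $P_{Y|X}(0|0)=1$ and $P_{Y|X}(0|1)=\alpha\in(0,1)$. The support is a tree, so $U_3=0$, and Theorem 1 determines $\nu^*$ on the whole boundary. It is infinite in Case (iii), where (2) is finite. In Cases (i) and (ii), for all directions,
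$$\nu^*=\frac{T\theta_1^2}{\alpha(1-\alpha)\log^2\frac{1+\alpha}{\alpha}}.$$

### C. Asymmetric Binary Source

For a binary source of full support, the orthogonal complement of $\mathcal A_3$ is spanned by $(-1)^{x+y}/P(x,y)$. Therefore
$$U_3=\Big(\log\frac{P(0,0)P(1,1)}{P(0,1)P(1,0)}\Big)^2\Big/\sum_{x,y}\frac1{P(x,y)} .$$
Let $P(0,0)=1-3p$, and let the other three probabilities equal $p\in(0,\frac13)\setminus\{\frac14\}$. Then $V_3/U_3=9-24p$.

At $p=0.1$ we have $V_1\approx0.347$, $U_1\approx0.123$, $V_3\approx0.795$ and $U_3\approx0.120$. The resulting constants are as follows.

| Point and direction | Bound (2) | Theorem 1 |
|---|---|---|
| Case (i), $\theta_1=1$ | $1.44\,T$ | $4.05\,T$ (exact) |
| Case (ii), $(\theta_1,\theta_2)=(1,0)$ | $0.63\,T$ | $4.05\,T$ (exact) |
| Case (iii), $\theta_3=1$ | $0.63\,T$ | $4.15\,T$ (lower bound) |

## IV. Some Specializations and Extensions

### A. Small-State Codes

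Fix $k$ and the value of $C$. Each past $\mathbf x^{k-1}$ defines a map $\mathbf x_k^{T_k}\mapsto(M_{1,k},\dots,M_{1,T_k})$, whose level sets partition $\mathcal X^{nT}$.

**Definition 3.** Encoder 1 *has at most $\Omega$ states* if, for every $k$ and $C$, at most $\Omega$ distinct partitions arise in this way. The definition for encoder 2 is symmetric. A sequence of codes is *small-state* if at least one of its encoders has $\exp(o(n\xi^2))$ states. We write $\nu^*_{\rm ss}$ for the constant of Definition 2 restricted to such sequences.

This does not limit the memory of an encoder. An encoder that is linear or affine over a finite field has one state, since the past only adds an offset to its output.

We say that $P$ has *rectangular support* if its support is $\bigcup_\kappa\mathcal X_\kappa\times\mathcal Y_\kappa$, where the sets $\mathcal X_\kappa$ are pairwise disjoint and so are the sets $\mathcal Y_\kappa$. Full support is a special case.

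**Theorem 2.** If $P$ has rectangular support and $T\ge2$, then at every boundary point and in every direction,
$$\nu^*_{\rm ss}=\min\{\nu_1,\nu_2,\nu_3\}.$$

### B. Beyond Small-State Codes

Theorem 2 might suggest that the lower bound in (3) is always tight. It is not.

**Theorem 3.** For every integer $G\ge1$ there is a source with rectangular support and $U_3=V_3>0$, and a point in Case (iii), such that for all $T\ge2$ and all $\theta_3>0$,
$$\nu^*_{\rm ss}=\frac{T\theta_3^2}{2U_3}\qquad\text{and}\qquad \nu^*\ge\frac{G\theta_3^2}{2U_3}.$$

Thus no upper bound of the form $c(T)\,\theta_3^2/U_3$ or $c(T)\,\theta_3^2/V_3$ holds for all sources and all codes.

### C. Coding with and without Decoder Side Information

Suppose that there is no encoder 2, and that the decoder estimates $\mathbf X_k$ from $(M_1^{T_k},\mathbf Y^{T_k},C)$. Let $R_1=H(X|Y)>0$ and $\theta_1=1$. The bound in [1, Corollary 4] is $T/(2V_1)$.

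**Corollary 4.** For $T\ge2$, the moderate deviations constant with decoder side information equals $T/(2U_1)$. Without side information it is infinite.

*Proof.* The decoder can simulate encoder 2 at any rate $R_2>H(Y)$, so the lower bound follows from (3). The converse in Section VI for $s=1$ allows the decoder to see $\mathbf Y^{T_k}$ and counts only errors in $\mathbf X_k$, so it applies unchanged. If $Y$ is constant, then $U_1=0$. ∎

The last assertion agrees with the positive slope of the single-source delay exponent found in [6].

## V. Proof of Theorem 1: Achievability

### A. Basic Idea

An encoder that sees an atypical block can send extra hash bits. This is rare, so the average cost is negligible. However, simply queueing the extra bits would make them miss a deadline.

We therefore split each block into a long *head* and a short *tail*. The tail is short enough to be protected separately at negligible cost. Its description is also long enough that postponing part of it by one slot makes room for the extra bits. This is where $T\ge2$ is used.

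An encoder keeps sending extra bits for several slots after an atypical head. This removes the loss from interleaved errors that appears in (2).

### B. Preliminaries for the Evaluation of the Error Probabilities

We use two standard inequalities for a sum $\Sigma$ of $N$ independent centred variables and $u>0$:

- (Hoeffding) If each variable lies in an interval of length $\beta$, then $\Pr\{\Sigma\ge u\}\le\exp(-2u^2/(N\beta^2))$.
- (Bernstein) If each has variance $U$ and absolute value at most $\beta$, then $\Pr\{\Sigma\ge u\}\le\exp(-u^2/(2NU+2\beta u/3))$.

From now on $\beta=1+\max\imath_3$, so that $0\le\imath_s\le\beta$ for all $s$.

We measure the lengths of binary strings in nats, rounding prescribed lengths up to a whole number of bits. Source symbols are written in binary, letter by letter. A *hash of length $\ell$* of a string is its product with the first $\ell/\log2$ rows of a uniformly random binary matrix taken from $C$. Two distinct strings of equal size have the same hash with probability $e^{-\ell}$. Every hash uses an independent matrix.

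**Lemma 5.** Let $S_{i,j}$, for $i=1,2$ and $j\in[0:\tau]$, be finitely valued random variables independent of the hash matrices. Suppose that $S_{i,0}$ is constant and that $S_{i,j-1}$ is a function of $S_{i,j}$.

For each $j\ge1$, a decoder receives a hash of $S_{i,j}$ whose length $\ell_{i,j}$ is a function of $S_{i,j}$. It outputs a most probable value of $(S_{1,\tau},S_{2,\tau})$ among those that reproduce the received hashes at the received lengths. For $k\le\tau$, the resulting estimate of $(S_{1,k},S_{2,k})$ is wrong with probability at most
$$\sum_{\substack{l,m\in[1:\tau+1]\\ \min\{l,m\}\le k}}\mathbb E\min\{1,e^{\Delta_{l,m}}\},$$
where
$$\Delta_{l,m}=-\log P(S_{1,\tau},S_{2,\tau}\mid S_{1,l-1},S_{2,m-1})-\sum_{j=l}^\tau\ell_{1,j}-\sum_{j=m}^\tau\ell_{2,j}.$$

*Proof.* Fix the true values. Consider competitors that first differ from them at time $l$ in the first stream and at time $m$ in the second, where $\tau+1$ means no difference. An error requires such a competitor with $\min\{l,m\}\le k$ that is at least as probable as the truth.

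These competitors share $(S_{1,l-1},S_{2,m-1})$ with the truth. So at most $1/P(S_{1,\tau},S_{2,\tau}\mid S_{1,l-1},S_{2,m-1})$ of them are at least as probable. Each reproduces the hashes with probability $\exp(-\sum_{j\ge l}\ell_{1,j}-\sum_{j\ge m}\ell_{2,j})$. Apply the union bound and average over the true values. ∎

We will also use the elementary bound
$$\mathbb E\min\{1,e^\Delta\}\le\Pr\{\Delta>-u\}+e^{-u}. \tag{4}$$

### C. Choice of Parameters

Fix a finite $\nu$ with $0<\nu<\min_s\nu_s$. Choose finite positive numbers $\lambda_1,\lambda_2,\lambda_3,\eta$ such that
$$\lambda_s+4\eta\le\mu_s,\qquad T\lambda_s^2>2\nu U_s\qquad(s=1,2,3). \tag{5}$$
Let $\lambda=\min_s\lambda_s$. Choose an integer $L\ge T$, and then $K>0$, such that
$$2\lambda^2L>\nu\beta^2,\qquad 2K^2>\nu L\beta^2. \tag{6}$$

For each pair $(s,\sigma)$ with $s=\sigma$ or $\sigma=3$, Section II-C allows us to write
$$\imath_s(x,y)-H_s=r_\sigma(x,y)+f_{s\sigma}(x)+g_{s\sigma}(y). \tag{7}$$
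Here $f_{s\sigma}$ and $g_{s\sigma}$ have mean zero, and $g_{11}=f_{22}=0$. Choose $\delta>0$ such that $\delta(\|f_{s\sigma}\|_\infty+\|g_{s\sigma}\|_\infty)\le\eta$ for all these pairs.

### D. Encoding and Decoding

The tail of a block consists of its last $t=\lceil n\sqrt\xi\rceil$ symbols, and the head of the other $h=n-t$ symbols. For $i=1,2$, set
$$\log N_i=nR_i+\theta_in\xi,\qquad \ell_i=hR_i+(\theta_i-\eta)n\xi,\qquad \ell_i'=t(R_i+\xi^{2/3}),\qquad B=Kn\xi .$$

Call a head of encoder $i$ *atypical* if its type is at $\ell^1$-distance more than $\delta\xi$ from the corresponding marginal of $P$. By Hoeffding's inequality, this has probability $p_n\le e^{-cn\xi^2}$ for large $n$. Let the flag $F_{i,j}$ equal 1 if encoder $i$ has an atypical head among blocks $j-L+1,\dots,j$, and 0 otherwise.

In slot $j$, encoder $i$ appends to a FIFO queue a packet with three fields, in this order:

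1. the bit $F_{i,j}$;
2. a hash of length $\ell_i+BF_{i,j}$ of all its heads in blocks $1,\dots,j$;
3. a hash of length $\ell_i'$ of its tail in block $j$.

It then transmits the first $\log N_i$ nats in the queue, padding with zeros if necessary. The decoder can parse the stream. Indeed, packet $j$ begins at the end of packet $j-1$ or at the start of slot $j$, whichever is later, and its first bit determines its length.

Let $d_{i,j}$ be the queue length at the end of slot $j$, and put $\tau=T_k$. Suppose that $d_{i,\tau}\le\ell_i'$ for both encoders. Then all head hashes up to block $\tau$ have arrived. So have the tail hashes of block $k$, because $k\le\tau-1$. The decoder applies the rule of Lemma 5 to the heads and, separately, to the tails of block $k$. If a required hash is missing, it outputs an arbitrary estimate.

It remains to bound the probabilities of queue overflow, tail error and head error.

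### E. Evaluation of the Error Probabilities

**Queue overflow.** We have $t\xi^{2/3}=o(n\xi)$. So, for large $n$, packet $j$ has length at most $\log N_i-\eta n\xi/2+BF_{i,j}$.

The queue length $d_{i,\tau}$ is the maximum, over $w\in[0:\tau]$, of the total length of the last $w$ packets minus $w\log N_i$. Let $A_w$ count the atypical heads among the last $w+L$ blocks. Each of them raises at most $L$ flags. Hence $d_{i,\tau}>\ell_i'$ implies that, for some $w\ge1$,
$$A_w>J_n+aw,\qquad\text{where } J_n=\frac{\ell_i'}{BL},\quad a=\frac{\eta}{4KL}.$$
Since $R_i>0$, we have $J_n\ge c/\sqrt\xi\to\infty$. The heads are independent, so $\Pr\{A_w>u\}\le2^{w+L}p_n^u$. Therefore
$$\Pr\{d_{i,\tau}>\ell_i'\}\le2^Lp_n^{J_n}\sum_{w\ge1}(2p_n^a)^w=e^{-\omega(n\xi^2)}. \tag{8}$$

**Tail error.** Apply Lemma 5 with a single time step. In each of its three terms, the total hash length exceeds the mean information $tH_s$ by at least $t\xi^{2/3}$. By (4) and Hoeffding's inequality, the error probability is at most
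$$3\exp\Big(-\frac{t\xi^{4/3}}{2\beta^2}\Big)+3\exp\Big(-\frac{t\xi^{2/3}}2\Big)=e^{-\omega(n\xi^2)}, \tag{9}$$
because $t\xi^{4/3}\ge n\xi^{11/6}$.

**Head error.** Apply Lemma 5 with $S_{i,j}$ equal to the first $j$ heads of encoder $i$. For a pair $(l,m)$, call $[\min\{l,m\}:\tau]$ its *window*, and let $w$ be the length of the window. Then $w\ge T$, and at most $2w+1$ pairs have a given $w$.

For $j$ in the window, put
$$s(j)=\begin{cases}1,&l\le j<m,\\2,&m\le j<l,\\3,&j\ge\max\{l,m\}.\end{cases}$$
Let $\Sigma$ be the sum of $\imath_{s(j)}-H_{s(j)}$ over all symbol pairs in the heads of all blocks $j$ in the window. Let $\sigma=s(\tau)$. Either $\sigma=3$, or $s(j)=\sigma$ throughout the window.

Define the event $\mathcal F$ to be $\{F_{\sigma,\tau}=1\}$ if $\sigma\in\{1,2\}$, and $\{F_{1,\tau}=1\}\cup\{F_{2,\tau}=1\}$ if $\sigma=3$. On $\mathcal F$, the hash lengths subtracted in $\Delta_{l,m}$ include an extra $B$.

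Put $\ell_3=\ell_1+\ell_2$. For large $n$ and each $s$,
$$\ell_s\ge hH_s+(\lambda_s+2\eta)n\xi .$$
This follows from (5) if $R_s=H_s$, and from $\xi\to0$ if $R_s>H_s$. Let $\lambda_*$ be the minimum of $\lambda_{s(j)}$ over the window. Since the source is memoryless,
$$\Delta_{l,m}\le\Sigma-w(\lambda_*+2\eta)n\xi-B\,\mathbf 1_{\mathcal F}.$$
By (4) with $u=\eta wn\xi$,
$$\mathbb E\min\{1,e^{\Delta_{l,m}}\}\le\Pr\{\Sigma>w(\lambda_*+\eta)n\xi+B\mathbf 1_{\mathcal F}\}+e^{-\eta wn\xi}. \tag{10}$$
The last term, summed over all pairs, is $e^{-\omega(n\xi^2)}$. We bound the first term in three cases.

*Long windows, $w>L$.* Hoeffding's inequality gives the bound $\exp(-2\lambda^2wn\xi^2/\beta^2)$. By (6), its sum over all pairs with $w>L$ is $O(e^{-\nu n\xi^2})$.

*Short windows, on $\mathcal F$.* Here the event in (10) implies $\Sigma>Kn\xi$. By Hoeffding's inequality and (6), this has probability at most $\exp(-2K^2n\xi^2/(L\beta^2))\le e^{-\nu n\xi^2}$.

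*Short windows, off $\mathcal F$.* Since $w\le L$, every head in the window is typical for encoder $\sigma$, or for both encoders if $\sigma=3$. By (7) and the choice of $\delta$,
$$\Sigma\le\Sigma_\sigma+w\eta n\xi,$$
where $\Sigma_\sigma$ is the sum of $r_\sigma$ over the same $wh$ symbol pairs. So the event in (10) implies $\Sigma_\sigma>w\lambda_*n\xi$. By Bernstein's inequality, this has probability at most
$$\exp\Big(-\frac{w\lambda_*^2\,n\xi^2}{2U_\sigma+O(\xi)}\Big). \tag{11}$$
Now $\lambda_*=\lambda_s$ for some $s$ such that $s=\sigma$ or $\sigma=3$. In either case $U_\sigma\le U_s$, by (1). Thus (5) gives $w\lambda_*^2>2\nu U_\sigma$, and (11) is at most $e^{-\nu n\xi^2}$ for large $n$.

The number of pairs with a short window is bounded. Combining these estimates with (8) and (9), we obtain $\epsilon_n=O(e^{-\nu n\xi^2})$, uniformly in $k$. Since $\nu<\min_s\nu_s$ was arbitrary, the lower bound in (3) follows. ∎

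Appendix A shows that each encoder of this code has $O(n)$ states. This proves the lower bound in Theorem 2 as well.

## VI. Proof of Theorems 1 and 2: Converse

Fix $s$ with $R_s=H_s$ and $U_s>0$, since otherwise $\nu_s=\infty$. We show that no sequence of codes has a constant exceeding $\nu_s$. For $s=1$ the codes are arbitrary, and $s=2$ is symmetric. For $s=3$ we assume the hypotheses of Theorem 2.

### A. The Auxiliary Source

Fix $\eta>0$, put $\gamma=(\theta_s+4\eta)/U_s$, and define
$$Q(x,y)=P(x,y)\big(1+\gamma\xi\,r_s(x,y)\big).$$
For large $n$, this is a probability distribution with the same support as $P$. Since $r_s\perp\mathcal A_s$, we have $Q_X=P_X$. If $s=3$, we also have $Q_Y=P_Y$. A Taylor expansion gives
$$D(Q\|P)=\tfrac12\gamma^2U_s\xi^2+O(\xi^3). \tag{12}$$

Let $H_s(Q)$ denote $H_Q(X|Y)$ if $s=1$, and $H_Q(X,Y)$ if $s=3$. It equals $\mathbb E_Q[\imath_s]$ minus a divergence that is at most $D(Q\|P)$. Moreover, $\mathbb E_Q[\imath_s]=H_s+\gamma\xi U_s$. Hence, for large $n$,
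$$nH_s(Q)\ge\log N_s+2\eta n\xi. \tag{13}$$

### B. A Block with Large Equivocation

Run the code on a source that is i.i.d. $Q$. Let $J$ be a positive integer. For $s=1$, the chain rule and the fact that conditioning reduces entropy give
$$JnH_1(Q)=H_Q(\mathbf X^J\mid\mathbf Y^{T_J},C)\le T_J\log N_1+\sum_{k=1}^JH_Q(\mathbf X_k\mid\mathbf X^{k-1},C,\mathbf Y_k^{T_k},M_1^{T_k}).$$
For $s=3$, they give
$$JnH_3(Q)\le T_J\log N_3+\sum_{k=1}^JH_Q(\mathbf X_k,\mathbf Y_k\mid\mathbf X^{k-1},\mathbf Y^{k-1},C,M_1^{T_k},M_2^{T_k}).$$
Keep $n$ fixed and take $J$ large. By (13), some $k$ has a summand of at least $\eta n\xi$. Fix this $k$.

Write that summand as $\mathbb E_Q[\phi]$. Here $\phi$ is the conditional entropy given a particular value of $(\mathbf X^{k-1},C)$ if $s=1$, or of $(\mathbf X^{k-1},\mathbf Y^{k-1},C)$ if $s=3$. Let $\mathcal B=\{\phi\ge\eta n\xi/2\}$. Since $0\le\phi\le n\log(|\mathcal X||\mathcal Y|)$,
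$$Q(\mathcal B)\ge c\xi. \tag{14}$$

### C. Change of Measure on $T$ Blocks

Fix a value of $(\mathbf X^{k-1},\mathbf Y^{k-1},C)$ in $\mathcal B$. The messages before slot $k$ are then constants. The decoder's output is a function of $(\mathbf Y_k^{T_k},M_1^{T_k})$ if $s=1$, and of $(M_1^{T_k},M_2^{T_k})$ if $s=3$.

Let $\mathcal E$ be the set of values of $(\mathbf X_k^{T_k},\mathbf Y_k^{T_k})$ that cause an error in block $k$. For $s=1$, we count only errors in $\mathbf X_k$. Fano's inequality gives
$$Q^{nT}(\mathcal E)\ge\frac{\eta n\xi/2-\log2}{n\log(|\mathcal X||\mathcal Y|)}\ge c\xi .$$

The log-likelihood ratio $\log(Q^{nT}/P^{nT})$ is a sum of $nT$ independent terms of size $O(\xi)$. By Hoeffding's inequality, it exceeds $nTD(Q\|P)+\eta n\xi^2$ with $Q^{nT}$-probability at most $e^{-cn\xi^2}$. This is $o(\xi)$, because $n\xi^2/\log n\to\infty$. Removing that event from $\mathcal E$ gives
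$$P^{nT}(\mathcal E)\ge c\xi\exp\big(-nTD(Q\|P)-\eta n\xi^2\big).$$
Averaging over the past under the true source, and using (12), we get
$$\epsilon_n\ge P(\mathcal B)\exp\Big(-\big(\tfrac12T\gamma^2U_s+\eta+o(1)\big)n\xi^2\Big). \tag{15}$$

It now suffices to show that $P(\mathcal B)\ge\exp(-o(n\xi^2))$. Letting $\eta\downarrow0$ in (15) then gives the bound $T\theta_s^2/(2U_s)=\nu_s$.

### D. The Probability of the Past

For $s=1$, the event $\mathcal B$ depends only on $(\mathbf X^{k-1},C)$, and $Q_X=P_X$. Hence $P(\mathcal B)=Q(\mathcal B)\ge c\xi$. This completes the proof of Theorem 1. ∎

For $s=3$, the event depends on the joint past, whose laws under $P$ and $Q$ may be nearly singular. We use the following consequence of reverse hypercontractivity (compare Mossel, Oleszkiewicz and Sen [15]). Appendix B gives a direct proof.

**Lemma 6.** If $P$ has rectangular support, there is a constant $c_P\ge1$ with the following property. For every $Q\ll P$ with the same marginals as $P$, every $N$, and all $\mathcal S\subseteq\mathcal X^N$ and $\mathcal S'\subseteq\mathcal Y^N$,
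$$P^N(\mathcal S\times\mathcal S')\ge Q^N(\mathcal S\times\mathcal S')^{c_P}.$$

Suppose, without loss of generality, that encoder 1 has at most $\Omega=\exp(o(n\xi^2))$ states. Given $C$, the entropy $\phi$ depends on $\mathbf x^{k-1}$ only through the partition that $\mathbf x^{k-1}$ induces.

So, given $C$, the event $\mathcal B$ is a union of at most $\Omega$ product sets. One of them has $Q$-probability at least $Q(\mathcal B\mid C)/\Omega$. By Lemma 6, Jensen's inequality and (14),
$$P(\mathcal B)\ge\mathbb E\big[(Q(\mathcal B\mid C)/\Omega)^{c_P}\big]\ge(c\xi/\Omega)^{c_P}=\exp(-o(n\xi^2)).$$
This completes the proof of Theorem 2. ∎

## VII. Proof of Theorem 3

### A. The Source

Put $p=1/(1+2^G)$, $\Lambda=(G+2)^2$ and $\Gamma=G(G+1)/2$. Let $X^\circ$ be a fair bit, let $Z$ be Bernoulli$(p)$, and let $W$ be uniform on $\{0,1\}^\Lambda$, all independent. Define
$$Y^\circ=X^\circ\oplus Z,\qquad X=(X^\circ,W),\qquad Y=(Y^\circ,W).$$
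The support is rectangular, with one rectangle for each value of $W$. Also
$$\imath_3=c_0+GZ\log2,\qquad c_0=(\Lambda+1)\log2-\log(1-p).$$
The bit $Z$ is independent of $X$, and it is independent of $Y$. Hence
$$U_3=V_3=(G\log2)^2p(1-p).$$

Take $R_1=R_2=H_3/2$. This point is in Case (iii), because $H_1=H_2=H(Z)<H_3/2$. The value of $\nu_{\rm ss}^*$ is given by Theorem 2.

### B. Encoding and Decoding

Each encoder postpones some bits of $\mathbf W_j$ by one slot. The number of bits postponed by *both* will be a weighted count of recent disagreements between the two sources, although neither encoder knows that count.

Use $C$ to generate dummy blocks $(\mathbf X_j^\circ,\mathbf Y_j^\circ)$ for $j\in[1-G:0]$, with the source law. We apply Lemma 5 conditionally on these blocks and then average over them.

For each position $z\in[1:n]$ and each lag $a\in[0:G-1]$, reserve $G-a$ pairs of bits of $\mathbf W_j$. The $n\Gamma$ pairs can be chosen disjoint, since $2\Gamma\le\Lambda$. Label the bits in each pair 0 and 1. In a pair reserved for $(z,a)$:

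- encoder 1 withholds the bit labelled $X^\circ_{j-a,z}$;
- encoder 2 withholds the bit labelled $1-Y^\circ_{j-a,z}$.

They withhold the same bit exactly when $Z_{j-a,z}=1$. Writing $|\cdot|$ for Hamming weight, the number of bits withheld by both is therefore
$$u_j=\sum_{a=0}^{G-1}(G-a)\,|\mathbf Z_{j-a}|.$$

Let $S_{1,j}$ consist of $\mathbf X^{j-1}$, $\mathbf X_j^\circ$ and the bits of $\mathbf W_j$ that encoder 1 does not withhold. Define $S_{2,j}$ in the same way. In slot $j$, encoder $i$ sends a hash of $S_{i,j}$ of length $\log N_i=nR_i+\theta_in\xi$.

At time $\tau=k+1$, the decoder estimates $(S_{1,\tau},S_{2,\tau})$ as in Lemma 5. This pair contains $(\mathbf X_k,\mathbf Y_k)$, so the code has delay 2 and serves for every $T\ge2$.

### C. Evaluation of the Error Probabilities

For $j\ge1$,
$$-\log P(S_{1,j},S_{2,j})=jnc_0+\Big(G\sum_{a=1}^j|\mathbf Z_a|-u_j\Big)\log2 .$$
At $j=0$ the left side is zero, which is at least the right side. Furthermore,
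$$G|\mathbf Z_j|-u_j+u_{j-1}=\sum_{a=1}^G|\mathbf Z_{j-a}|.$$
So the information arriving in slot $j$ is at most $nc_0+(\log2)\sum_{a=1}^G|\mathbf Z_{j-a}|$. This quantity has mean $nH_3$, and its fluctuation is a moving average over $G$ blocks.

**The case $l=m\le\tau$.** Put $w=\tau-m+1$. Summing over $w$ slots gives
$$\Delta_{m,m}\le(\log2)\sum_jb_j(|\mathbf Z_j|-np)-w\theta_3n\xi,$$
where $0\le b_j\le\min\{w,G\}$ and $\sum_jb_j=wG$. In particular, $\sum_jb_j^2\le wG\min\{w,G\}$. Take
$$\rho=\frac{G\theta_3\xi}{U_3\min\{w,G\}}.$$
Then $\theta_3\xi/U_3\le\rho\le1$ for large $n$, and $\rho b_j=O(\xi)$ uniformly in $w$ and $j$. We have $\log\mathbb E e^{x(Z-p)}=(1+o(1))p(1-p)x^2/2$ as $x\to0$. Therefore, uniformly in $w$,
$$
\begin{aligned}
\log\mathbb E e^{\rho\Delta_{m,m}}&\le(1+o(1))\frac{\rho^2nU_3\,w\min\{w,G\}}{2G}-\rho w\theta_3n\xi\\
&=-(1-o(1))\max\{w,G\}\frac{\theta_3^2}{2U_3}\,n\xi^2 .
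\end{aligned}\tag{16}
$$

**The case $l<m$.** Put $v=m-l$. The chain rule gives
$$\Delta_{l,m}=-\log P(S_{1,m-1}\mid S_{1,l-1},S_{2,m-1})-v\log N_1+\Delta_{m,m},$$
with $\Delta_{\tau+1,\tau+1}=0$.

Given $(S_{1,l-1},S_{2,m-1})$, the variable $S_{1,m-1}$ is determined by $\mathbf Z_l^{m-1}$ and the $n\Gamma$ bits that encoder 2 withholds in slot $m-1$. These are independent of the conditioning, so the conditional probability is at least $p^{nv}2^{-n\Gamma}$. Moreover,
$$R_1-\log\frac1p-\Gamma\log2\ge\Big(\frac{\Lambda+1}2-G-1-\Gamma\Big)\log2=\frac{G+3}2\log2>1 .$$
Hence, for large $n$,
$$\Delta_{l,m}\le\Delta_{m,m}-vn. \tag{17}$$
The case $m<l$ is symmetric.

**Summation.** For $w\ge1$, use $\min\{1,e^\Delta\}\le e^{\rho\Delta}$ together with (16) and (17). For $w=0$, use (17) alone. Lemma 5 gives
$$\epsilon_n\le2\sum_{v\ge1}e^{-vn}+2\sum_{v\ge0}e^{-v\theta_3n\xi/U_3}\sum_{w\ge1}\exp\Big(-(1-o(1))\max\{w,G\}\frac{\theta_3^2}{2U_3}n\xi^2\Big).$$
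The right side is $\exp\big(-(1-o(1))\,G\theta_3^2n\xi^2/(2U_3)\big)$. This proves Theorem 3. ∎

## VIII. Conclusion

For delays $T\ge2$, streaming codes can absorb the fluctuations visible to the encoders and still gain a factor of $T$. This improves the bound of [1], and it gives the exact moderate deviations constant whenever a conditional-entropy constraint dominates.

When the sum-rate constraint dominates, our bound is optimal among small-state codes for sources with rectangular support, but it is not optimal in general. For $0<U_3$ and $\nu_3<\min\{\nu_1,\nu_2\}$, we have not determined the unrestricted constant. In Case (iii), we do not know whether it is finite, even for the doubly symmetric binary source.

## Appendix

### A. The Number of States of the Code in Section V

Consider encoder 1, and fix $C$ and $\mathbf x^{k-1}$. Let $d=\min\{d_{1,k-1},T\log N_1\}$. Let $a$ be the number of blocks since the last atypical head, truncated at $L$, with $a=L$ if there was none. Given $(d,a)$, the flags and the positions of all fields in slots $k,\dots,T_k$ depend only on $\mathbf x_k^{T_k}$.

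Replace by zeros the bits already queued and the contributions of past heads to the linear hashes. Let $\mathbf u$ be the string that would then be sent in these slots. It is a function of $(d,a,\mathbf x_k^{T_k})$.

The string actually sent is $\mathbf u\oplus\mathbf o$. The mask $\mathbf o$ vanishes at the flag positions, and it is determined by the past and by the flags that occur in $\mathbf u$. These flags can be read from either string. So, for the given past, $\mathbf u$ and $\mathbf u\oplus\mathbf o$ determine each other.

The induced partition therefore depends only on $(d,a)$, which takes $O(n)$ values. Since $\log n=o(n\xi^2)$, the code is small-state.

### B. Proof of Lemma 6

Let $p_0$ be the least positive value of $P$, and put $c_1=4/p_0^3$. Let $\tilde P$ be $P$ conditioned on one rectangle. All its probabilities on that rectangle are at least $p_0$.

**One letter.** We claim that any laws $q$ and $q'$ on the two sides of the rectangle have a coupling $\pi$ with
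$$D(\pi\|\tilde P)\le c_1\big[D(q\|\tilde P_X)+D(q'\|\tilde P_Y)\big]. \tag{18}$$
Put $\varepsilon=\|q-\tilde P_X\|_1+\|q'-\tilde P_Y\|_1$. If $\varepsilon\le p_0$, take
$$\pi=\tilde P+(q-\tilde P_X)\otimes\tilde P_Y+\tilde P_X\otimes(q'-\tilde P_Y).$$
This is a coupling of $q$ and $q'$, and $\|\pi-\tilde P\|_1\le\varepsilon$. Bounding relative entropy by the $\chi^2$-divergence gives $D(\pi\|\tilde P)\le\varepsilon^2/p_0$.

If $\varepsilon>p_0$, take $\pi=q\otimes q'$. Then $D(\pi\|\tilde P)\le\log(1/p_0)\le\varepsilon^2/p_0^3$. In both cases, Pinsker's inequality yields (18).

**Many letters.** Condition on the sequence $\kappa^N$ of rectangles containing the $N$ symbol pairs. Let $\bar P$ and $\bar Q$ be the resulting product laws under $P$ and $Q$. We may assume that $\bar P_X(\mathcal S)\bar P_Y(\mathcal S')>0$, since otherwise $\bar Q(\mathcal S\times\mathcal S')=0$.

Couple $\bar P_X(\cdot\mid\mathcal S)$ and $\bar P_Y(\cdot\mid\mathcal S')$ one letter at a time, applying (18) to their conditional laws given the preceding letters. The resulting law $\pi$ is supported on $\mathcal S\times\mathcal S'$. By the chain rule,
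$$-\log\bar P(\mathcal S\times\mathcal S')\le D(\pi\|\bar P)\le-c_1\log\big(\bar P_X(\mathcal S)\,\bar P_Y(\mathcal S')\big).$$

Because $Q\ll P$ and the marginals of $Q$ and $P$ agree, $\bar P$ and $\bar Q$ have the same marginals. Hence
$$\bar P(\mathcal S\times\mathcal S')\ge\bar Q(\mathcal S\times\mathcal S')^{2c_1}.$$
For the same reason, $\kappa^N$ has the same law under $P$ and $Q$. Averaging over $\kappa^N$ and applying Jensen's inequality proves the lemma with $c_P=2c_1$. ∎

## References

[1] L. Zhou, V. Y. F. Tan, and M. Motani, "Achievable moderate deviations asymptotics for streaming compression of correlated sources," arXiv:1604.07151.

[2] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[3] S. C. Draper, C. Chang, and A. Sahai, "Lossless coding for distributed streaming sources," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

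[4] S.-H. Lee, V. Y. F. Tan, and A. Khisti, "Streaming data transmission in the moderate deviations and central limit regimes," arXiv:1512.06298.

[5] L. Zhou, V. Y. F. Tan, and M. Motani, "On error exponents and moderate deviations for lossless streaming compression of correlated sources," arXiv:1507.03190.

[6] C. Chang and A. Sahai, "The price of ignorance: The impact of side-information on delay for lossless source-coding," arXiv:0712.0873.

[7] F. Jelinek, "Buffer overflow in variable length coding of fixed rate sources," *IEEE Trans. Inf. Theory*, vol. 14, 1968.

[8] M. S. Pinsker, "Bounds on the probability and of the number of correctable errors for nonblock codes," *Probl. Peredachi Inf.*, vol. 3, 1967.

[9] A. Sahai, "Why do block length and delay behave differently if feedback is present?" *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[10] S.-H. Lee, V. Y. F. Tan, and A. Khisti, "Exact moderate deviation asymptotics in streaming data transmission," arXiv:1604.06848.

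[11] D. He, L. A. Lastras-Montaño, E. Yang, A. Jagmohan, and J. Chen, "On the redundancy of Slepian–Wolf coding," *IEEE Trans. Inf. Theory*, vol. 55, pp. 5607–5627, 2009.

[12] D. Xu, "The redundancy of Slepian-Wolf coding revisited," arXiv:1305.1730.

[13] J. Chen, D. He, A. Jagmohan, and L. A. Lastras-Montaño, "On the reliability function of variable-rate Slepian-Wolf coding," *Entropy*, vol. 19, art. 389, 2017.

[14] N. Weinberger and N. Merhav, "Optimum trade-offs between the error exponent and the excess-rate exponent of variable-rate Slepian-Wolf coding," arXiv:1401.0892.

[15] E. Mossel, K. Oleszkiewicz, and A. Sen, "On reverse hypercontractivity," arXiv:1108.1210.
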